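\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{\it Remark}
\newtheorem{example}[theorem]{\it Example}

\renewcommand{\indent}{\hspace*{5mm}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cX}{{\cal X}}
\newcommand{\uE}{\overline{E}}
\newcommand{\uP}{\overline{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Upper class tests for the strong law of large numbers under arbitrary hedges in game-theoretic probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact rate in the strong law of large numbers when an arbitrary
fixed system of hedges is on sale at each round. For a concave boundary $b$ growing
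between $n^{1/2}$ and $n^{1-\delta}$, Skeptic can force $|S_n|\le b(n)$ for large $n$
if and only if a series of tail prices and Kolmogorov's integral, formed with a
truncated upper variance, both converge. Otherwise a deterministic strategy of
Reality crosses the boundary infinitely often.
For one-sided boundaries Kolmogorov's test turns out to be false. We give a necessary
condition and a sufficient condition for all hedges, and for smooth systems of hedges
an exact test of a new form, which depends on a curvature ratio $\theta\in(0,1]$.
All values of $\theta$ occur. For example, with the hedge $|x|^{3/2}$ and moves bounded
from above, the classical coefficient $3/2$ of the triple logarithm becomes $1.28\ldots$.
In measure-theoretic terms, this rate is attained by a martingale but not by any
independent sequence obeying the same moment constraint.
\end{abstract}

\noindent
{\it Keywords and phrases:} \
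aggregating algorithm,
compliance,
Erd\H{o}s--Feller--Kolmogorov--Petrowsky test,
law of the iterated logarithm,
upper expectation.

\section{Introduction}
\label{sec:intro}

In the game-theoretic probability of Shafer and Vovk \cite{SV}, the speed of the strong
law of large numbers (SLLN) depends on the hedges that Skeptic can buy. Let $S_n$ be the
sum of Reality's centered moves. Miyabe and Takemura \cite{MT12}, extending \cite{KTT},
found the speed for the quadratic hedge and for a single weaker hedge $h$. At constant
prices their criterion for a boundary $b$ is the convergence of $\sum_n 1/h(b(n))$, and
Reality crosses a smaller boundary by isolated large moves. For bounded moves a crossing
is made of many small steps, and the answer is the
Erd\H{o}s--Feller--Kolmogorov--Petrowsky (EFKP) test. Its game-theoretic form is due to
Sasai, Miyabe and Takemura \cite{SMT}. Between these cases, the law of the iterated
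logarithm (LIL) was proved in \cite{MT13} under a sufficient condition on a second hedge.
Each of these results concerns a particular choice of hedges. Here we ask for the exact
rate as a function of the hedges.

In measure-theoretic probability the EFKP test is known for coin tossing \cite{Erdos}
and for i.i.d.\ variables with finite variance \cite{Feller,Bai}. It was extended to
martingales under conditions which make them nearly Gaussian \cite{JJS,EM}. For
i.i.d.\ variables with infinite variance, Klass \cite{Klass} found a universal LIL, and
Einmahl and Li \cite{EL} give a formula for $\limsup_n|S_n|/b(n)$. For the LIL under
sublinear expectations see \cite{ZS} and the references there.

We allow any system of hedges, provided that it is the same at each round.
Our first result is a necessary and sufficient condition for two-sided boundaries.
It consists of the series of \cite{MT12} in a general form and of Kolmogorov's integral.

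For one-sided boundaries a new phenomenon appears. Reality can adjust the size of her
moves to the present position, and the resulting test is not the classical one.
It involves a number $\theta$, which compares the curvature of the cumulant function of
Reality's best distribution with the curvature of the envelope of all cumulant functions.
The classical test is the case $\theta=1$. For the hedges $|x|^r$, $1<r<2$, of \cite{MT12},
with moves bounded from above, we compute $\theta$ and find all values in $(0,1)$.

Upper class results are usually proved by averaging exponential strategies
\cite{RS,SMT}. We show that Skeptic can afford the $\ell^{1/\theta}$ norm of these
strategies, and that he can afford nothing larger. The idea of such a combination comes
from Vovk's aggregating algorithm \cite{Vovk}, whose best learning rate is also a ratio of
curvatures \cite{HKW}. A similar ratio occurs in the redundancy of plug-in codes
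\cite{GdR}, and aggregation along a tree is used in \cite{GG}. Our truncation is of the
type used by Fuk and Nagaev \cite{FN}, and the passage from a random to a deterministic
strategy of Reality follows \cite{MT12}.

Section \ref{sec:game} describes the game, and Section \ref{sec:rate} states the tests.
Section \ref{sec:exp} develops exponential strategies and their aggregation.
The tests are proved in Section \ref{sec:proof}.
Section \ref{sec:disc} lists what remains open.

\section{Preliminary results for the game with a system of hedges}
\label{sec:game}

\subsection{Definitions}

Let $\cX$ be an interval with $0$ in its interior. Let $\cP$ be a convex set of Borel
probability measures on $\cX$, all with mean zero. The price of a Borel payoff
$f:\cX\to[0,\infty]$ is
\[
\uE f=\sup_{P\in\cP}\int f\,dP,
\]
and $\uP$ denotes the price of an indicator. We assume throughout that $0<\uE|x|<\infty$.

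\begin{quote}
{\sc Forecasting with a System of Hedges}\\
\textbf{Parameter}: $\cP$\\
\textbf{Players}: Skeptic, Reality\\
\textbf{Protocol}:\\
\indent $\cK_0=1$.\\
\indent FOR $n=1,2,\ldots$:\\
\indent\indent Skeptic chooses a Borel $f_n:\cX\to[0,\infty]$ with $\uE f_n\le\cK_{n-1}$.\\
\indent\indent Reality chooses $x_n\in\cX$.\\
\indent\indent $\cK_n:=f_n(x_n)$.
\end{quote}

A forecast of the mean can be subtracted from $x_n$, so we omit Forecaster.
We write $S_n=x_1+\dots+x_n$.

\begin{remark}\rm
Let $h_1,\dots,h_d\ge0$ be Borel hedges with $h_i(0)=0$ and prices $w_i>0$. Let $\cP$
consist of all $P$ with mean zero and $\int h_i\,dP\le w_i$. Then $\uE f\le K$ if and only if
\[
f(x)\le K+Mx+\sum_i V_i(h_i(x)-w_i),\qquad x\in\cX,
\]
for some $M\in\mathbb R$ and $V_i\ge0$. Sufficiency is clear. For necessity, let $\Phi(m,y)$
be the supremum of $\int f\,dP$ over finitely supported $P$ with mean $m$ and
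$\int h_i\,dP\le y_i$. This function is concave and non-decreasing in $y$. It is at most $K$
at the interior point $(0,w)$ of its domain, and $f(x)\le\Phi(x,h(x))$. So we can take for
$(M,V)$ a supergradient at $(0,w)$. Thus our protocol includes the games with general
hedge of \cite{MT12} at constant prices.
\end{remark}

Skeptic can {\it force} an event if he has a strategy with $\limsup_n\cK_n=\infty$ on all
paths outside it. As in \cite{MT12}, Reality {\it strongly complies} with an event if she
has a deterministic strategy under which the event happens and $\cK_n\le1$ for all $n$,
whatever Skeptic does. In that case Skeptic cannot force the complement.

A {\it supermartingale} is a sequence of Borel functions $Y_n(x_1,\dots,x_n)\ge0$ with
$Y_0<\infty$ and $\uE Y_n(x_1,\dots,x_{n-1},\cdot)\le Y_{n-1}$. After normalization it is a
capital process. A countable sum of supermartingales with finite total initial value is
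again a supermartingale.

\subsection{Strategies of Reality}

A {\it model} is a probability measure $\PP$ on paths which is given by Borel kernels
$P_n(\cdot\mid x_1,\dots,x_{n-1})\in\cP$. The next lemma is a variant of the
derandomization in Section 4.3 of \cite{MT12}.

\begin{lemma}\label{lem:derand}
If $S_n>b(n)$ infinitely often almost surely under some model, then Reality strongly
complies with this event.
\end{lemma}

\begin{proof}
Choose $n_1<n_2<\cdots$ so that $F_i=\{S_n\le b(n)\text{ for }n_i<n\le n_{i+1}\}$ has
probability at most $2^{-i}$. The kernels define $Y_n=\sum_i\PP(F_i\mid x_1,\dots,x_n)$ on all
paths. We have $Y_0\le1$ and $\int Y_n\,dP_n=Y_{n-1}$, and $Y_n\to\infty$ on each path with
finitely many crossings.

As long as $f_n=1$ almost surely under $P_n$, Reality picks $x_n$ with $\cK_n=1$ and
$Y_n\le Y_{n-1}$. At the first other round she can make $\cK_n<1$ and $Y_n<\infty$. She then
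fixes $\alpha>0$ with $\cK_n+\alpha Y_n\le1$. At each later round the $P_n$-mean of
$\cK_n+\alpha Y_n$ is at most its previous value, so she can keep it from increasing.
\end{proof}

We use L\'evy's extension of the Borel--Cantelli lemma in the following form.

\begin{lemma}\label{lem:levy}
Let $\{\cG_k\}$ be a filtration, $F_k\in\cG_{k+1}$ and $G_k\in\cG_k$. Suppose that $\PP(G_k)\to1$
and that $\PP(F_k\mid\cG_k)\ge p_k$ on $G_k$, where the constants $p_k\ge0$ have infinite sum.
Then almost surely infinitely many $F_k$ happen.
\end{lemma}

\begin{proof}
For $F=\{\sum_kp_k1_{G_k}\le M\}$ we have $\sum_kp_k\PP(F\cap G_k)\le M$, so $\PP(F)=0$.
Hence $\sum_k\PP(F_k\mid\cG_k)=\infty$ almost surely. By Theorem 12.15 of \cite{Wil} this gives
the claim.
\end{proof}

\section{The rate of convergence of SLLN under arbitrary hedges}
\label{sec:rate}

\subsection{Motivation}

We recall the classical test.

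\begin{theorem}[Erd\H{o}s \cite{Erdos}]
For fair $\pm1$ tosses and a positive non-decreasing $\varphi$, the probability that
$S_n>\sqrt n\,\varphi(n)$ infinitely often is $0$ or $1$ according as
$\int^\infty\varphi(t)e^{-\varphi(t)^2/2}\,dt/t$ converges or diverges.
\end{theorem}

For $\varphi(t)^2/2=\ln\ln t+\beta\ln\ln\ln t$ the critical value is $\beta=3/2$.
We look for statements of this precision in our game.

By a {\it boundary} we mean a concave function $b:(0,\infty)\to(0,\infty)$ such that
\[
b(t)/\sqrt t\ \text{ is non-decreasing},\qquad b(t)/t^{1-\delta}\ \text{ is non-increasing}
\]
for some $\delta\in(0,1/2]$. Only large $t$ matter, since $b$ can be continued to small $t$
by a multiple of $t^{1-\delta}$.

\subsection{Results on two-sided boundaries}

\begin{theorem}\label{th:two}
Let $\cP$ be arbitrary, let $b$ be a boundary and put
\[
\varphi(t)=\frac{b(t)}{\sqrt{t\,\uE\min(x^2,b(t)^2)}}.
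\]
If
\begin{equation}\label{eq:two}
\sum_n\uP(|x|>b(n))<\infty\quad\text{and}\quad
\int_1^\infty(1+\varphi(t))e^{-\varphi(t)^2/2}\,\frac{dt}t<\infty,
\end{equation}
then Skeptic can force $|S_n|\le b(n)$ for all large $n$. Otherwise Reality strongly
complies with $|S_n|>b(n)$ infinitely often.
\end{theorem}

\begin{example}\rm
Take one even hedge $h$ with $h(0)=0$, such that for large $x$ the ratio $h(x)/x$ is
positive and increasing and $h(x)/x^2$ is decreasing. Markov's inequality and three-point
distributions give $\uP(|x|>y)\asymp1/h(y)$. Also $\varphi(t)^2\ge c\,h(b(t))/t$. So the series in
\eqref{eq:two} dominates the integral, and we recover the criterion
$\sum_n1/h(b(n))<\infty$ of \cite{MT12}.
\end{example}

\begin{example}\rm
Take the hedge $x^2$ at price $1$ and an even continuous hedge $h$ at price $w\ge h(1)$,
with $h(x)/x^2$ positive and non-decreasing for $x>0$. Then $\varphi(t)=b(t)/\sqrt t$ for
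large $t$. The condition is the EFKP test together with $\sum_n1/h(b(n))<\infty$. In particular
Skeptic can force the upper half of the LIL if and only if
$\sum_n1/h(\sqrt{n\ln\ln n})<\infty$. The sufficient condition in \cite{MT13} is
$\sum_n1/h(\sqrt{n/\ln\ln n})<\infty$.
\end{example}

\subsection{Results on one-sided boundaries}

The condition on large moves is now
\begin{equation}\label{eq:jump}
\sum_n\uP(x>b(n))<\infty .
\end{equation}
It puts no direct restriction on negative moves, so the variance has to be replaced by a
cumulant function. Let $g(u)=e^{-|u|}-1+|u|$ and define
\begin{gather*}
\Lambda_P(\lambda)=\int g(\lambda x)\,dP,\qquad
\Lambda(\lambda)=\sup_{P\in\cP}\Lambda_P(\lambda),\\
I(t)=\sup_{\lambda\ge0}\,\bigl(\lambda b(t)-t\Lambda(\lambda)\bigr).
\end{gather*}
Apart from the effect of large positive moves, $\exp(\lambda S_n-n\Lambda(\lambda))$ is a capital
process, and $e^{I(t)}$ is the largest value of these processes at the point $(t,b(t))$.
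If $\Lambda(\lambda)=\lambda^2/2$, then $I(t)=b(t)^2/(2t)$. For $0<\theta\le1$ put
\[
T_\theta(b)=\sum_{k\ge0}\left(\int_{2^k}^{2^{k+1}}\sqrt{1+I(t)}\;e^{-I(t)/\theta}\,\frac{dt}t\right)^{\theta},
\]
where the integrand is $0$ if $I(t)=\infty$, and put
\[
T_0(b)=\sum_{k\ge0}\ \sup_{2^k\le t\le2^{k+1}}e^{-I(t)} .
\]
Thus $T_1$ is Kolmogorov's integral. If the oscillation of $I$ on dyadic intervals is
bounded, then $T_\theta(b)<\infty$ is equivalent to
$\int^\infty(1+I)^{\theta/2}e^{-I}\,dt/t<\infty$.

\begin{theorem}\label{th:one}
Let $\cP$ be arbitrary and let $b$ be a boundary.
\begin{itemize}
\item[(i)] If \eqref{eq:jump} holds and $T_1(b)<\infty$, then Skeptic can force $S_n\le b(n)$ for all large $n$.
\item[(ii)] If \eqref{eq:jump} fails or $T_0(b)=\infty$, then Reality strongly complies with $S_n>b(n)$ infinitely often.
\end{itemize}
\end{theorem}

The position of the exact test between $T_0$ and $T_1$ depends on how $\Lambda_P$ touches
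its envelope $\Lambda$. The following definition says that $\Lambda$ is nearly smooth and that
$\Lambda_P''\approx\theta\Lambda''$ at the points of contact. Write $\chi(\lambda)=1/\ln\ln(1/\lambda)$.

\begin{definition}\label{def:curv}
$\cP$ has {\em curvature ratio} $\theta\in(0,1]$ if there are $C>0$, $\gamma\in(0,1]$ and a
positive $C^3$ function $\Psi$ such that, as $\lambda\downarrow0$,
\[
\Lambda=\Psi\,(1+O(\chi)),\qquad\lambda^2\Psi''\asymp\Psi,\qquad\lambda^3\Psi'''=O(\Psi),
\]
and for all small $\lambda$ and all $P\in\cP$
\begin{equation}\label{eq:curv}
\left|\frac{\Lambda_P''(\lambda)}{\Psi''(\lambda)}-\theta\right|
\le C\left(1-\frac{\Lambda_P(\lambda)}{\Lambda(\lambda)}+\chi(\lambda)\right)^{\gamma}.
\end{equation}
\end{definition}

For bounded moves this holds with a quadratic $\Psi$ and $\theta=1$.

\begin{theorem}\label{th:theta}
Let $\cP$ have curvature ratio $\theta$ and let $b$ be a boundary. If \eqref{eq:jump} holds and
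$T_\theta(b)<\infty$, then Skeptic can force $S_n\le b(n)$ for all large $n$. Otherwise Reality
strongly complies with $S_n>b(n)$ infinitely often.
\end{theorem}

For $1<r<2$ let $u_r$ be the positive solution of $ug'(u)=rg(u)$, and put
\[
k_r=\frac{g(u_r)}{u_r^r},\qquad\theta_r=\frac{u_r^2}{r\,(e^{u_r}-1-u_r)}.
\]

\begin{theorem}\label{th:power}
Let $1<r<2$ and let $\cP$ consist of all $P$ on $(-\infty,1]$ with mean zero and $\int|x|^r\,dP\le1$.
\begin{itemize}
\item[(i)] $\cP$ has curvature ratio $\theta_r$. The values $\theta_r$ fill the interval $(0,1)$.
\item[(ii)] If $b$ is a boundary with $T_0(b)<\infty$, then every sequence of independent variables
with distributions in $\cP$ satisfies $S_n\le b(n)$ for all large $n$, almost surely.
\item[(iii)] Consider the event that for all large $n$
\[
S_n\le r\,(k_rn)^{1/r}\left(\frac{\ln\ln n+\beta\ln\ln\ln n}{r-1}\right)^{1-1/r}.
\]
It is almost sure for all such independent sequences when $\beta>1$, but Skeptic can force it
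if and only if $\beta>1+\theta_r/2$.
\end{itemize}
\end{theorem}

For $r=3/2$ we get $u_r=2.149\ldots$ and $\theta_r=0.567\ldots$. By (iii), no $T_\theta$ with
$0<\theta<1$ can be used in either part of Theorem \ref{th:one}.

The proofs give the following measure-theoretic statements. Whenever we assert that Skeptic
can force an event, it is almost sure for every martingale whose increments have conditional
distributions in $\cP$. Whenever we assert that Reality strongly complies with an event, it
is almost sure for some such martingale.

\section{Exponential strategies and their aggregation}
\label{sec:exp}

Below $N$ is a large power of $2$ and $B=b(N)$. Positive constants $c$, $C$ and the constants
in $O(\cdot)$ and $\asymp$ may depend on $\cP$, on $b$ and on constants fixed earlier. They do not
depend on $N$ or on the individual $P\in\cP$.

\subsection{Truncation}

The function $\Lambda_P''(\lambda)=\int x^2e^{-\lambda|x|}\,dP$ is non-increasing, and
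$\lambda^2\Lambda_P''+\lambda^3|\Lambda_P'''|\le C\Lambda_P$. The function $\Lambda$ is convex,
$\Lambda(\lambda)/\lambda$ is non-decreasing and $\Lambda(\lambda)/\lambda^2$ is non-increasing. From
$g''(u)=e^{-|u|}$ we get $g(u+y)\le g(u)+g'(u)y+2g(y)$. Since $|u|\le1+g(u)$, every model satisfies
\begin{equation}\label{eq:tight}
\EE|\lambda S_n|\le1+2n\Lambda(\lambda).
\end{equation}

We measure the effect of large moves by
\[
\eta(t)=t\,\uE\min\{x_+/b(t),\ (x_+/b(t))^3\}.
\]
Let $\tilde\eta$ be the same quantity with $|x|$ in place of $x_+$. The next lemma is standard for a
single distribution; compare Lemma 1 of \cite{EL}.

\begin{lemma}\label{lem:eta}
Under \eqref{eq:jump} we have $\sum_k\eta(2^k)<\infty$ and $\int_1^\infty\eta(t)\,dt/t<\infty$.
If $b$ is only assumed to have $b(t)/\sqrt t$ non-decreasing and $b(t)/t$ non-increasing, then
\eqref{eq:jump} still implies $\eta(2^k)\to0$. The same holds for $\tilde\eta$ if the series in
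\eqref{eq:two} converges.
\end{lemma}

\begin{proof}
The numbers $p_j=2^j\uP(x>b(2^j))$ are summable. Splitting the range of $x_+$ at the points
$b(2^j)$ gives
\[
\eta(2^k)\le2^{-k/2}+8\sum_{0\le j\le k}2^{-(k-j)/2}p_j+2\sum_{j>k}2^{-\delta(j-k)}p_j,
\]
with $\delta=0$ under the weaker assumption. Also $\eta\le2\eta(2^k)$ on $[2^k,2^{k+1}]$.
\end{proof}

\begin{lemma}\label{lem:mgf}
Let $0<\epsilon\le1$, $\lambda>0$ and $P\in\cP$. Then $P(x>\epsilon B)\le\epsilon^{-3}\eta(N)/N$, and each of
\begin{gather*}
\Bigl|\int_{x\le\epsilon B}e^{\lambda x}\,dP-1-\Lambda_P(\lambda)\Bigr|,\qquad
\lambda^2\Bigl|\int_{x\le\epsilon B}x^2e^{\lambda x}\,dP-\Lambda_P''(\lambda)\Bigr|,\\
\int_{0<x\le\epsilon B}(\lambda x)^3e^{\lambda x}\,dP
\end{gather*}
is at most $C_\epsilon\,\eta(N)e^{2\epsilon\lambda B}/N$. No regularity of $b$ is needed.
\end{lemma}

\begin{proof}
The third quantity is at most $(\lambda B)^3e^{\epsilon\lambda B}\eta(N)/N$. For $x>\epsilon B$ the minimum
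in the definition of $\eta$ is at least $\epsilon^2x/B$. This bounds $P(x>\epsilon B)$ and
$\int_{x>\epsilon B}(1+2\lambda x)\,dP$ as required. Since $P$ has mean zero, only $x>0$ contributes to
the first two quantities. It remains to note that for $u\ge0$
\[
0\le e^u-1-u-g(u)\le u^3e^u,\qquad u^2(e^u-e^{-u})\le2u^3e^u,
\]
and that $g(u)\le u$ and $u^2e^{-u}\le1$.
\end{proof}

Unless stated otherwise we take
\[
A=24/\delta,\qquad\epsilon=1/(4A^2).
\]
We call a pair $(N,L)$ {\it tame} if $\eta(N)\le e^{-L/A}$. For a tame pair the three quantities in
Lemma \ref{lem:mgf} are $O(1/N)$ for all $\lambda\le2AL/B$.

For the two-sided problem we need one more estimate. Using $|g(u)-u^2/2|\le|u|^3/6$ for
$|x|\le b(t)$ and $g(u)\le|u|$ elsewhere, we get
\begin{equation}\label{eq:quad}
\Bigl|\Lambda_P(\lambda)-\frac{\lambda^2}2\int\min(x^2,b(t)^2)\,dP\Bigr|\le(1+\lambda b(t))^3\,\frac{\tilde\eta(t)}t .
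\end{equation}
Taking suprema gives the same bound for $\Lambda$ and $\uE$.

\subsection{Regularity of the function $I$}

Put $v(t)=b(t)/t$. Since $v(t)\to0$ and $\Lambda(\lambda)\ge\lambda\uE|x|-1$, the supremum $I(t)$ is attained
for large $t$. Let $\lambda(t)$ be the smallest maximizer. The ratio $I(t)/t$ is the convex
conjugate of $\Lambda$ at $v(t)$. Hence $I$ is continuous, and with $\lambda=\lambda(t)$ its right derivative satisfies
\begin{equation}\label{eq:deriv}
tI'_+(t)=t\bigl(\lambda b'_+(t)-\Lambda(\lambda)\bigr)\le I(t)-\delta\lambda b(t)\le(1-\delta)I(t).
\end{equation}
So $I(t)/t^{1-\delta}$ is non-increasing. The left derivative is given by the same formula with
$b'_-$ and the largest maximizer. From $\Lambda(\lambda)+\lambda v(t)\le\Lambda(2\lambda)\le4\Lambda(\lambda)$ and
$I(t)\ge0$ we also get
\begin{equation}\label{eq:size}
\lambda v(t)/3\le\Lambda(\lambda)\le\lambda v(t).
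\end{equation}

\begin{lemma}\label{lem:reg}
For each $a\ge1$ there is $c>0$ with the following property. Let $\lambda=\lambda(t)$ and $v=v(t)$, and
suppose that $0<\lambda b(t)\le aI(t)$.
\begin{itemize}
\item[(i)] For each $\zeta>0$ there is $P\in\cP$ such that for $0<\mu\le2\lambda$
\[
\mu v-\Lambda_P(\mu)\le\lambda v-\Lambda(\lambda)+\zeta,\qquad\Lambda_P''(\mu)\ge cv/\lambda .
\]
\item[(ii)] The maximizer $\lambda$ is unique. If $|v(s)-v|\le cv/2$, then
\[
0\le I(s)-\bigl(\lambda b(s)-s\Lambda(\lambda)\bigr)\le\frac{s\lambda\,(v(s)-v)^2}{2cv}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The function $\mu v-\Lambda_P(\mu)$ is concave and continuous in $\mu$ on the compact interval
$[0,2\lambda]$, and affine in $P$ on the convex set $\cP$. By the minimax theorem \cite{Fan} we can
exchange $\max_\mu$ and $\inf_P$. This gives the first inequality in (i). As $\zeta\to0$ it implies
$\Lambda_P(\lambda)\to\Lambda(\lambda)$ and $\Lambda_P'(\lambda)\to v$, because $\Lambda_P''$ is uniformly bounded near $\lambda$.
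So for small $\zeta$, with $u=\lambda|x|$,
\[
\frac{\lambda\Lambda_P'(\lambda)}{2a}\le\lambda\Lambda_P'(\lambda)-\Lambda_P(\lambda)=\int(1-e^{-u}-ue^{-u})\,dP .
\]
The integrand is at most $u(1-e^{-u})/(4a)$ for $u>4a$, and at most $e^{8a}u^2e^{-2u}$ otherwise.
Hence the integral is at most $\lambda\Lambda_P'(\lambda)/(4a)+e^{8a}\lambda^2\Lambda_P''(2\lambda)$. This proves (i).

Letting $\zeta\to0$ in Taylor's formula for $\Lambda_P\le\Lambda$, we obtain
\[
\Lambda(\mu)\ge\Lambda(\lambda)+v(\mu-\lambda)+\frac{cv}{2\lambda}(\mu-\lambda)^2,\qquad0\le\mu\le2\lambda .
\]
If $|v(s)-v|\le cv/2$, the concave function $\mu v(s)-\Lambda(\mu)$ is therefore no larger at $2\lambda$
than at $\lambda$. So it suffices to maximize it over $[0,2\lambda]$, and (ii) follows.
\end{proof}

\subsection{Aggregation of exponential strategies}

The next proposition is the source of the exponent $\theta$. Its idea is as follows.
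Suppose that Skeptic holds exponential strategies whose rates have mean $\bar\lambda$ and a small
variance $\sigma^2$, and that he wants to hold their $\ell^p$ norm. Under $P$ the expected relative
gain of this norm in one round is about
\[
-\bigl(\Lambda(\bar\lambda)-\Lambda_P(\bar\lambda)\bigr)+\frac{\sigma^2}2\bigl(p\Lambda_P''(\bar\lambda)-\Lambda''(\bar\lambda)\bigr).
\]
The first term makes Reality choose a $P$ which touches $\Lambda$ near $\bar\lambda$. The second term then
vanishes for $p=1/\theta$. To absorb the errors we merge the strategies in pairs along a binary
tree and perturb $p$ at each level.

\begin{proposition}\label{prop:agg}
Let $\cP$ have curvature ratio $\theta$. There are $\kappa,C>0$ such that the following holds for large
$N$. Let $(N,L)$ be tame with $1\le L\le2\ln\ln N$. Let $aB$ and $N\Lambda(a)$ lie in $[L/A,AL]$, and let
$\lambda_1,\dots,\lambda_J$ be distinct points of $[a,(1+\kappa)a]$. Then there are continuous, increasing and
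positively homogeneous functions $\|\cdot\|_\pm$ on $(0,\infty)^J$, both within a factor $C$ of the
$\ell^{1/\theta}$ norm, such that for every $z$ the functions
\[
F_\pm(x)=\bigl\|\bigl(z_je^{\lambda_jx-\Lambda(\lambda_j)}\bigr)_j\bigr\|_\pm\big/\|z\|_\pm
\]
have the following properties.
\begin{itemize}
\item[(i)] $\int_{x\le\epsilon B}F_+\,dP\le1+C/N$ for all $P\in\cP$.
\item[(ii)] There is $\bar\lambda\in[\min_j\lambda_j,\max_j\lambda_j]$, continuous in $z$, such that
$\int_{x\le\epsilon B}F_-\,dP\ge1-C/N$ whenever $\Lambda_P(\bar\lambda)\ge\Lambda(\bar\lambda)-1/N$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\rho=L/N$. Since $1/a\ge B/(AL)\ge N^{1/3}$, on $[a,2a]$ we have $\chi=O(1/L)$,
$\Lambda=\Psi+O(1/N)$ and $\Psi''\asymp\rho/a^2$. All integrals below are over $x\le\epsilon B$.

Bisect $[a,(1+\kappa)a]$ repeatedly until all $\lambda_j$ are separated. A node $\nu$ of level $k=k(\nu)$
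is an interval of length $ah_k$, where $h_k=\kappa2^{-k}$. Given exponents $p_k\in[1/2,2/\theta]$, set
$\|z\|_\nu=z_j$ at the leaf containing $\lambda_j$ and $\|z\|_\nu=0$ at an empty leaf. At a node with left
child $\nu0$ and right child $\nu1$ set
\[
\|z\|_\nu=\bigl(\|z\|_{\nu0}^{p_k}+\|z\|_{\nu1}^{p_k}\bigr)^{1/p_k}.
\]
Let $\|z\|$ be the value at the root and let $F$ be the corresponding function. Until the last
paragraph, constants do not depend on the $p_k$ or on $\kappa$, provided that $\kappa$ is small.

Put $z_j'=z_je^{-\Lambda(\lambda_j)}$. Give the child $\nu i$ the conditional weight
$\alpha_i=(\|z'\|_{\nu i}/\|z'\|_\nu)^{p_k}$, and let $W_\nu$ be the product of these weights from the root
to $\nu$. Empty nodes are ignored. The leaves get probabilities $W_j$. Write $E_\nu$ and
${\rm Var}_\nu$ for the conditional mean and variance over the leaves below $\nu$. For any vector
$y$ the ratio $\|(z_j'e^{y_j})_j\|_\nu/\|z'\|_\nu$ is an iterated power mean of the $e^{y_j}$. It lies
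between their geometric mean and their power mean of order $2/\theta$. Hence
\begin{equation}\label{eq:mean}
0\le\ln\frac{\|(z_j'e^{y_j})_j\|_\nu}{\|z'\|_\nu}-E_\nu y\le C\,{\rm Var}_\nu(y)\,e^{C\,{\rm osc}_\nu(y)},
\end{equation}
where ${\rm osc}_\nu$ is the oscillation over those leaves. Let $f_\nu(x)$ be this ratio for
$y_j=\lambda_jx$, and let $\lambda_\nu=E_\nu\lambda$. At the root we write $f$ and $\bar\lambda$. Taking
$y_j=\Lambda(\lambda_j)$ in \eqref{eq:mean} gives
\begin{equation}\label{eq:Ff}
F(x)=f(x)\exp\Bigl(-\sum_jW_j\Psi(\lambda_j)+O(1/N)\Bigr).
\end{equation}

We next estimate the gain at one node with two non-empty children. Put
$\Delta=\lambda_{\nu1}-\lambda_{\nu0}$, $\sigma_\nu^2=\alpha_0\alpha_1\Delta^2$ and $\omega=ah_k|x|$. At other nodes put
$\sigma_\nu=0$. The midpoint of $\nu$ lies between $\lambda_{\nu0}$ and $\lambda_{\nu1}$. Taking second moments about
it shows that ${\rm Var}_{\nu i}(\lambda)\le ah_k\Delta$. So by \eqref{eq:mean} the number
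$s=\ln(f_{\nu1}/f_{\nu0})$ satisfies
\[
s=\Delta x\bigl(1+O(\omega e^{C\omega})\bigr).
\]
Also $|s|\le\omega$ and $|\ln f_{\nu0}-\lambda_\nu x|\le\omega$. The function $M(y)=(\alpha_0+\alpha_1y^p)^{1/p}$ has
$M(1)=1$, $M'(1)=\alpha_1$ and $M''=(p-1)\alpha_0\alpha_1y^{p-2}M^{1-2p}$. Taylor's formula at $y=1$,
evaluated at $y=e^s$, gives
\[
f_\nu-\alpha_0f_{\nu0}-\alpha_1f_{\nu1}=\frac{p_k-1}2\,\sigma_\nu^2\,x^2e^{\lambda_\nu x}\bigl(1+O(\omega e^{C\omega})\bigr).
\]
For small $\kappa$ we have $\int|x|^3e^{\lambda_\nu x+C\omega}\,dP=O(\rho/a^3)$. Indeed, for $x<0$ the integrand is
at most $Cg(ax)/a^3$, and for $x>0$ Lemma \ref{lem:mgf} applies with $\lambda=2a$. Put
\[
q_\nu=\tfrac12W_\nu\sigma_\nu^2\Psi''(\lambda_\nu),\qquad\theta_\nu=\Lambda_P''(\lambda_\nu)/\Psi''(\lambda_\nu),\qquad D=\Lambda-\Lambda_P\ge0.
\]
Note that $q_\nu\le CW_\nu h_k^2\rho$. We integrate, use Lemma \ref{lem:mgf} again, and sum over the
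tree with the weights $W_\nu$. The result is
\[
\int f\,dP=1+\sum_jW_j\Lambda_P(\lambda_j)+\sum_\nu q_\nu\bigl((p_k-1)\theta_\nu+O(h_k+1/L)\bigr)+O(1/N).
\]
Taylor's formula at each node also gives
\begin{align*}
\sum_jW_j\Lambda_P(\lambda_j)&=\Lambda_P(\bar\lambda)+\sum_\nu q_\nu(\theta_\nu+O(h_k)),\\
\sum_jW_j\Psi(\lambda_j)&=\Psi(\bar\lambda)+\sum_\nu q_\nu(1+O(h_k)).
\end{align*}
With \eqref{eq:Ff} and $\rho^2=O(1/N)$ we arrive at
\begin{equation}\label{eq:gain}
\int F\,dP=1-D(\bar\lambda)+\sum_\nu q_\nu\bigl(p_k\theta_\nu-1+O(h_k+1/L)\bigr)+O(1/N).
\end{equation}

It remains to replace $\theta_\nu$ by $\theta$. By \eqref{eq:curv} and the inequality $y^\gamma\le h_k^\gamma+y/h_k$,
\[
|\theta_\nu-\theta|\le C\Bigl(h_k^\gamma+L^{-\gamma}+\frac{D(\lambda_\nu)}{\rho h_k}\Bigr).
\]
At levels with $h_k\ge1/L$ the terms $1/L$ and $L^{-\gamma}$ are at most $h_k^\gamma$. The other levels have
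$\sum q_\nu=O(1/N)$. For the last term, convexity of $\Lambda_P$ and the expansion of $\Psi$ down to level
$k$ give
\[
\sum_{k(\nu)=k}\frac{q_\nu D(\lambda_\nu)}{\rho h_k}\le Ch_k\sum_{k(\nu)=k}W_\nu D(\lambda_\nu)
\le Ch_k\Bigl(D(\bar\lambda)+\sum_{k(\nu)<k}q_\nu+\frac1N\Bigr).
\]
Summing over $k$, we obtain from \eqref{eq:gain} a constant $C_0$ with
\[
\Bigl|\int F\,dP-1+D(\bar\lambda)-\sum_\nu q_\nu(p_k\theta-1)\Bigr|
\le C_0\Bigl(\kappa D(\bar\lambda)+\sum_\nu q_\nu h_k^\gamma+\frac1N\Bigr).
\]

Now fix $\kappa$ with $C_0\kappa^\gamma\le1/2$. The choice $p_k=(1-C_0h_k^\gamma)/\theta$ gives (i), and the choice
$p_k=(1+C_0h_k^\gamma)/\theta$ gives (ii). In both cases $\|\cdot\|$ differs from the $\ell^{1/\theta}$ norm by at
most the factor $\prod_k2^{|1/p_k-\theta|}\le C$.
\end{proof}

\section{Proofs of the tests}
\label{sec:proof}

\subsection{The case of convergence}
\label{subsec:conv}

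Skeptic treats each block $[N,2N]$ separately. In this subsection
\[
L=\min_{N\le t\le4N}I(t).
\]
We first cover the boundary over the block by $O(\sqrt L)$ lines.

\begin{lemma}\label{lem:cover}
Let $L$ be large and $\lambda_0=AL/B$. There are points $t_1,\dots,t_J\in[N,3N]$, possibly none, with
$O(1)$ of them in any interval of length $N/\sqrt L$, such that the following holds. Put
$\lambda_j=\lambda(t_j)$, $I_j=I(t_j)$ and $I_0=\min(8L,I_1,\dots,I_J)$.
\begin{itemize}
\item[(i)] $L/4\le\lambda_jB\le AL$ for all $j$.
\item[(ii)] Each $s\in[N,2N]$ satisfies $\lambda_jb(s)-s\Lambda(\lambda_j)\ge I_j-C$ for some $j\ge0$.
\item[(iii)] $\sum_{j\ge1}e^{-I_j/\theta}\le C_\theta\int_{N/2}^{4N}\sqrt{1+I}\,e^{-I/\theta}\,dt/t$ for $0<\theta\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\ell_j(s)=\lambda_jb(s)-s\Lambda(\lambda_j)$ and $h=N/\sqrt L$. Define $t^*$ by $v(t^*)=\Lambda_+'(\lambda_0)$, so
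that $\lambda(t)\le\lambda_0$ for $t\ge t^*$. Cut $[N,3N]\cap[t^*,\infty)$ into closed cells by a grid of mesh
$h$, and let $t_j$ minimize $I$ on the $j$-th cell. Then (i) holds, because
$\lambda_jb(t_j)\ge I_j\ge L$. Moreover $\lambda_jb(t_j)\le4AI_j$. By Lemma \ref{lem:reg}(ii),
\[
I(s)\le\ell_j(s)+C\qquad\text{for }|s-t_j|\le h.
\]
This proves (ii) for $s\ge t^*$. Since $\ell_j$ is concave and $\ell_j(t_j)=I_j$, we have $\ell_j\le I_j$ on
one side of $t_j$. Thus $L/2\le I\le I_j+C$ on an interval of length $h$ adjacent to $t_j$. These
intervals have bounded overlap, and (iii) follows.

Finally let $s\in[N,2N]$ with $s<t^*$. Put $t'=\min(t^*,3N)$ and $u=s/t'$. Since
$v(t')\le u^\delta v(s)$ and $1-u^\delta\ge\delta(1-u)$,
\[
\ell_0(s)=u\,\ell_0(t')+\lambda_0s\,(v(s)-v(t'))\ge u\,\ell_0(t')+24(1-u)L .
\]
If $t^*\ge3N$, then $\ell_0(t')\ge0$ and $u\le2/3$. Otherwise $\ell_0(t')=I(t^*)\ge I_0$. In both cases
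$\ell_0(s)\ge I_0$.
\end{proof}

\begin{proof}[Proof of Skeptic's part of Theorems \ref{th:one} and \ref{th:theta}]
For Theorem \ref{th:one} put $\theta=1$. We have $I\le8L$ on $[4N,8N]$. So $T_\theta(b)<\infty$ implies
$\sum_Ne^{-8L}<\infty$, and in particular $L\to\infty$.

Say that an event {\it costs} at most $q$ if some supermartingale with initial value at most $q$
is at least $1$ on this event from round $2N$ on. It suffices to show that the events
\[
\{S_n>b(n)\text{ for some }N\le n\le2N\}
\]
have summable costs. Then the sum of the corresponding supermartingales tends to infinity on
each path with infinitely many crossings.

Buying the indicator of $x>\epsilon B$ at each of the first $2N$ rounds costs $O(\eta(N))$. So we can
restrict attention to paths without such a move, and we set all other processes to zero
after one. If $\eta(N)e^{2\epsilon\lambda B}\le1$, then $\exp(\lambda S_n-n\Lambda(\lambda)-Cn/N)$ becomes a
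supermartingale by Lemma \ref{lem:mgf}. By stopping it we see that the event
\begin{equation}\label{eq:line}
\lambda S_n-n\Lambda(\lambda)\ge y\quad\text{for some }n\le2N
\end{equation}
costs $O(e^{-y})$.

Suppose that $(N,L)$ is not tame. Put $\lambda=2\ln(1/\eta(N))/(\delta B)$. Then
$\eta(N)e^{2\epsilon\lambda B}\le1$ and $\lambda\le L/(4B)\le\lambda(4N)$, so $\Lambda(\lambda)\le\lambda v(4N)$. For $N\le s\le2N$,
\[
\lambda b(s)-s\Lambda(\lambda)\ge(1-2^{-\delta})\lambda B\ge\ln(1/\eta(N)).
\]
Hence the block costs $O(\eta(N))$, which is summable by Lemma \ref{lem:eta}.

Suppose that $(N,L)$ is tame. By Lemma \ref{lem:cover}(ii), a crossing implies \eqref{eq:line} with
$\lambda=\lambda_j$ and $y=I_j-C$ for some $j$. So the cost is
$O(\eta(N)+e^{-8L}+\sum_{j\ge1}e^{-I_j})$. If $T_1(b)<\infty$, this is summable by
Lemma \ref{lem:cover}(iii). This proves Theorem \ref{th:one}(i).

For Theorem \ref{th:theta} we keep this bound when $L>2\ln\ln N$, since it is then
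$O(\eta(N)+(\ln N)^{-3/2})$. Otherwise we divide $\lambda_1,\dots,\lambda_J$ into $O(1)$ groups, in each of
which the ratios are at most $1+\kappa$. Among equal rates we keep the one with the least $I_j$. By
\eqref{eq:size}, Proposition \ref{prop:agg} applies to each group, so that
\[
e^{-Cn/N}\bigl\|\bigl(e^{-I_j+\lambda_jS_n-n\Lambda(\lambda_j)}\bigr)_j\bigr\|_+
\]
is a supermartingale. It exceeds a positive constant as soon as a line of the group is crossed.
Therefore the block costs
\[
O\Bigl(\eta(N)+e^{-8L}+\Bigl(\sum_{j\ge1}e^{-I_j/\theta}\Bigr)^\theta\Bigr).
\]
By Lemma \ref{lem:cover}(iii) the last term is bounded by a multiple of three consecutive terms
of $T_\theta(b)$.
\end{proof}

\subsection{The case of divergence}

By Lemma \ref{lem:derand} we only have to construct models. We begin with the boundaries
which are much too small.

\begin{proposition}\label{prop:coarse}
If \eqref{eq:jump} fails or $\liminf_{t\to\infty}I(t)<\infty$, then under some model $S_n>b(n)$
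infinitely often almost surely.
\end{proposition}

\begin{proof}
Define $y(t)$ by $t\Lambda(1/y(t))=1$ and put $d=\max(b,y)$. Then $d(t)/\sqrt t$ is non-decreasing and
$d(t)/t$ is non-increasing. By \eqref{eq:tight} every model has $\EE|S_n|\le3d(n)$.

Suppose that $\sum_n\uP(x>d(n))=\infty$. Since $d(K^2n)\ge Kd(n)$ for $K\ge1$, we can find
$K_n\to\infty$ and $P_n\in\cP$ with $\sum_nP_n(x>K_nd(n))=\infty$. Take independent moves with these
distributions, and apply Lemma \ref{lem:levy} with $G_n=\{S_{n-1}\ge-(K_n-1)d(n)\}$.

Suppose that this series converges. Then $\limsup y/b>0$, since otherwise \eqref{eq:jump} would
hold and $I\ge b/y-1$ would tend to infinity. So there are $c>0$ and infinitely many $N$ with
$4c\le N\Lambda(1/d(N))\le1$. For such $N$ choose $P$ with $N\Lambda_P(1/d(N))\ge3c$. Take $n=jN$
independent moves with distribution $P$ and put
\[
Y=e^{S_n/d(N)}\,1\{x_1,\dots,x_n\le d(N)\}.
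\]
Lemmas \ref{lem:eta} and \ref{lem:mgf}, with $d$ for $b$ and $\epsilon=1$, give $\EE Y\ge e^{cj}$ and
$\EE Y^2\le e^{5j}$ for large $N$. By the Paley--Zygmund inequality, $S_n\ge(cj-1)d(N)$ with
probability at least $e^{-5j}/4$. Fix $j$ with $cj-1>3j^{1-\delta}$. Then $S_n>3b(n)$ on this event.

Now concatenate such stretches. Choose their lengths $n_k$ so that $n_k$ exceeds the total length
of the earlier stretches, and so that the sum of all earlier moves is at least $-b(n_k)$ with
probability tending to $1$. Since $b(2n_k)\le2b(n_k)$, Lemma \ref{lem:levy} applies.
\end{proof}

From now on we assume that \eqref{eq:jump} holds, that $I(t)\to\infty$ and that $T_\theta(b)=\infty$.
We treat three cases together:
\begin{itemize}
\item[(a)] $\cP$ is arbitrary and $\theta=0$;
\item[(b)] the series in \eqref{eq:two} converges and $\theta=1$;
\item[(c)] $\cP$ has curvature ratio $\theta$.
\end{itemize}
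In case (b) we use $\tilde\eta$ in place of $\eta$.

Reality's plan is as follows. Since $b$ is concave, it suffices to cross one of its tangents.
For a given block she selects well separated tangents, and at about round $N/L$ she starts an
attempt on all of them at once. During the attempt she keeps the $\ell^{1/\theta}$ norm of the
corresponding exponential processes from losing in the mean. A failing attempt ends quickly,
so attempts for different blocks rarely interfere. The first lemma selects the points of
tangency.

\begin{lemma}\label{lem:select}
Let $\kappa,R>0$. For $N$ in some infinite set of powers of $2$, there are a number $L$ and points
$t_1<\dots<t_J$ in $[N,2N)$ such that, with $\lambda_j=\lambda(t_j)$,
\begin{itemize}
\item[(i)] $L\to\infty$, $L\le2\ln\ln N$ and $\eta(N)\le e^{-L/2}$;
\item[(ii)] $L\le I(t_j)\le2L$, $t_{j+1}-t_j\ge RN/\sqrt L$ and $\lambda_i\le(1+\kappa/2)\lambda_j$;
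\item[(iii)] $\lambda_jb(t_j)\le2I(t_j)/\delta$ and $|\lambda_jb'_+(t_j)-\Lambda(\lambda_j)|\le2\sqrt L/N$;
\item[(iv)] the $\ell^{1/\theta}$ norms $p_N$ of the vectors $(e^{-I(t_j)})_j$ have infinite sum.
\end{itemize}
In case (a) we can take $J=1$.
\end{lemma}

\begin{proof}
Choose $t_0$ with $3\le I<\infty$ on $[t_0,\infty)$, and put $\xi(t)=\int_{t_0}^t\sqrt{1+I(u)}\,du/u$. Call
$t\ge t_0$ {\it critical} if $I(s)\ge I(t)-|\xi(s)-\xi(t)|$ for all $s\ge t_0$. At a critical $t>t_0$,
\[
tI'_+(t)\ge-\sqrt{1+I(t)},\qquad tI'_-(t)\le\sqrt{1+I(t)}.
\]
The first inequality and \eqref{eq:deriv} give $\lambda(t)b(t)\le2I(t)/\delta$. So the maximizer is unique
by Lemma \ref{lem:reg}, and $b'_+\le b'_-$ gives $I'_+(t)\le I'_-(t)$. Hence
$|tI'_+(t)|\le\sqrt{1+I(t)}$. Thus (iii) holds at critical points of $[N,2N)$ with $I\le2L$.

For any $t\ge t_0$, a minimizer $s$ of $I(s)+|\xi(s)-\xi(t)|$ is critical by the triangle
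inequality, and $I(t)\ge I(s)+|\xi(s)-\xi(t)|$. In each set $\{i\le\xi<i+1\}$ which contains critical
points, choose one of them, $s_i$, at which $I$ is within $1$ of its infimum over these points. Then
\[
e^{-I(t)}\le e^2\sup_ie^{-I(s_i)-|\xi(t)-\xi(s_i)|}.
\]
Let $\pi_k$ be the $\ell^{1/\theta}$ norm of the numbers $e^{-I(s_i)}$ with $s_i\in[2^k,2^{k+1})$. A dyadic
interval has $\xi$-length at least $1$. So for large $l$ the $l$-th term of $T_\theta(b)$ is at most
$C\sum_ke^{-|k-l|}\pi_k$. It follows that $\sum_k\pi_k=\infty$.

Let $N=2^k$ with $\pi_k>0$, and let $L$ be the least $I(s_i)$ in $[N,2N)$. We have $I\le2I(s_i)$ on
$[s_i,2s_i]$. Hence a subinterval of length $N/\sqrt M$ contains at most three $s_i$ with
$I(s_i)\le M$. So the sum of $e^{-I(s_i)}$ over the points of the block with $I(s_i)\ge M$ is
$O(\sqrt Me^{-M})$. In particular $\pi_k=O(\sqrt Le^{-L})$, and the blocks with $L>2\ln\ln N$ or
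$\eta(N)>e^{-L/2}$ contribute a finite amount to $\sum_k\pi_k$. We discard them. For large $N$ the
points with $I(s_i)>2L$ contribute at most $\pi_k/2$, and we discard them too. The remaining points
have $L/2\le\lambda(s_i)B\le4L/\delta$, so they split into $O(1)$ families satisfying (ii). We keep the
family with the largest norm, and in case (a) only its best point.
\end{proof}

\begin{lemma}\label{lem:attempt}
In Lemma \ref{lem:select} take $\kappa$ small, $R$ large and then $N$ large. Let
$m=\lceil t_1/I(t_1)\rceil$ and $0\le H\le L$. Given $x_1,\dots,x_m$ with $\lambda_1S_m\ge-H$, there are a Borel
choice of distributions in $\cP$ for the following rounds and a bounded stopping time $\tau\ge m$ with
\[
\PP(S_\tau>b(\tau))\ge ce^{-2H}p_N,\qquad\PP(\tau>n)\le Ce^{-cn/m}.
\]
\end{lemma}

\begin{proof}
Put $v=B/N$. We have $\lambda_jv\asymp\Lambda(\lambda_j)\asymp L/N$ and $m\asymp N/L$.

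\smallskip
\noindent{\bf The rates.}
In cases (a) and (b) let $\Gamma=\Lambda_P$, where $P$ is given by Lemma \ref{lem:reg}(i) at $t_1$ with
$\zeta=1/N$. In case (c) let $\Gamma=\Psi$. On $U=[\lambda_1/2,2\lambda_1]$ we claim that
\begin{equation}\label{eq:Gamma}
\begin{gathered}
\Gamma''\asymp v/\lambda_1,\qquad\Gamma(\lambda_j)=\Lambda(\lambda_j)+O(1/N),\\
\mu b(t_j)-t_j\Gamma(\mu)\le I(t_j)+C\quad(\mu\in U).
\end{gathered}
\end{equation}
In case (a) this follows from Lemma \ref{lem:reg}. In the other cases it suffices to show that
$\Lambda-\Gamma=O(1/N)$ on $U$. In case (c) this follows from $L\le2\ln\ln N$. In case (b), \eqref{eq:quad}
shows that $\Lambda(\mu)-\Lambda_P(\mu)$ is within $o(1/N)$ of a multiple of $\mu^2$ on $U$, and it is at most
$1/N$ at $\lambda_1$.

Taking $\mu=\lambda_j(1\pm L^{-1/2})$ in \eqref{eq:Gamma} gives $\Gamma'(\lambda_j)=v(t_j)+O(v/\sqrt L)$. Put
$G(\mu)=\Gamma(\mu)/\mu$. Then $\mu^2G'=\mu\Gamma'-\Gamma$ equals $I(t_1)/t_1+O(\sqrt L/N)$ at $\lambda_1$, and its
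derivative is $O(v)$. So for small $\kappa$ we have $G'\asymp v/\lambda_1$ on $|\mu-\lambda_1|\le\kappa\lambda_1$.

Let $\beta_j=b'_+(t_j)$, and let $a_j+\beta_js$ be the tangent of $b$ at $t_j$ with this slope. By
Lemma \ref{lem:select}(iii), $G(\lambda_j)=\beta_j+O(v/\sqrt L)$. Hence there are
$\mu_j=\lambda_j(1+O(L^{-1/2}))$ with
\begin{equation}\label{eq:mu}
\Gamma(\mu_j)=\mu_j\beta_j,\qquad\mu_ja_j=\mu_jb(t_j)-t_j\Gamma(\mu_j)\le I(t_j)+C .
\end{equation}
We have $v(t_j)-v(t_{j+1})\ge cRv/\sqrt L$. For large $R$ the estimates of $\Gamma'$, $\Gamma''$ and $G'$
therefore give $\beta_j-\beta_{j+1}\ge v/\sqrt L$. In particular $\mu_1>\dots>\mu_J$. Also
$\mu_1\le(1+\kappa)\mu_J$ and $\mu_JB\ge L/4$.

\smallskip
\noindent{\bf The process.}
Put
\[
Z_n^j=\exp\bigl(\mu_j(S_n-a_j-\beta_jn)\bigr).
\]
Let $V_n=\sum_jZ_n^j$ in cases (a) and (b). In case (c) let $V_n=\|(Z_n^j)_j\|_-$, formed with the
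rates $\mu_j$. If $s\ge t_{j+i}$ with $i\ge1$, concavity of $b$ gives
\[
a_j+\beta_js-b(s)\ge(s-t_{j+1})(\beta_j-\beta_{j+1})\ge(i-1)B/L,
\]
and the same lower bound holds for $s\le t_{j-i}$. Summing geometric series, we get
\begin{equation}\label{eq:local}
V_n\le C\quad\text{whenever }S_n\le b(n).
\end{equation}
By \eqref{eq:mu} and $m\Gamma(\mu_j)=O(1)$ we also have $V_m\ge ce^{-2H}p_N$.

In cases (a) and (b) Reality always uses the above $P$. In case (c) she uses at each round a $P$
as in Proposition \ref{prop:agg}(ii) for the current vector $(Z^j_n)_j$. By compactness finitely
many distributions suffice, so the choice can be made Borel. By Lemma \ref{lem:mgf} the range
$1/\lambda_1<x\le\epsilon B$ contributes $O(1/N)$ to the integrals. Thus in all cases
\begin{equation}\label{eq:sub}
\int_{x_{n+1}\le1/\lambda_1}V_{n+1}\,dP\ge(1-C_1/N)V_n .
\end{equation}

\smallskip
\noindent{\bf The probability of success.}
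Fix an integer $K$ with $K^{1-\delta}+2-(K-1)/4\le-4$, and put $\alpha=e^{-2C_1K}/2$. Let $\tau$ be the first
$n\ge m$ at which $S_n>b(n)$, or $V_n<\alpha V_m$, or $n>m$ and $x_n>1/\lambda_1$.

We have $\beta_j\ge B/(4N)$ and $S_m\ge-2B$. So $S_{KN}\le b(KN)$ implies $Z^j_{KN}\le e^{-L}Z^j_m$ for all
$j$. Hence $\tau\le KN$ for large $N$. If $S_m>b(m)$, both claims are trivial. Otherwise
\eqref{eq:sub} and optional stopping give
\[
2\alpha V_m\le\EE[V_\tau;\,x_\tau\le1/\lambda_1]\le\alpha V_m+C\,\PP(S_\tau>b(\tau)),
\]
because $V_\tau\le e^2V_{\tau-1}\le C$ on $\{x_\tau\le1/\lambda_1\}$ by \eqref{eq:local}. This is the first claim.

\smallskip
\noindent{\bf The duration.}
Each $P$ used by Reality has $\Lambda_P(\mu_J)\le\mu_J\beta_J+O(1/N)$ and $\Lambda_P''\ge cv/\lambda_1$ on $(0,\mu_J]$.
In case (c) the latter follows from \eqref{eq:curv} at $\bar\lambda\ge\mu_J$. Hence
$\Lambda_P(\mu_J/2)\le\mu_J\beta_J/2-cL/N$. By Lemma \ref{lem:mgf}, for a smaller $c$ the process
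\[
\exp\Bigl(\frac{\mu_J}2\bigl(S_n-S_m-(n-m)\beta_J\bigr)+c\,\frac{n-m}m\Bigr),
\]
set to zero after a move above $1/\lambda_1$, has mean at most $1$. If $\tau>n$, then
$Z_n^j\ge\alpha Z_m^j$ for some $j$, and so $\mu_J(S_n-S_m-(n-m)\beta_J)\ge\ln\alpha$. Markov's inequality
gives the second claim.
\end{proof}

\begin{proof}[Proof of Reality's part of Theorems \ref{th:one} and \ref{th:theta}]
We construct a model with infinitely many crossings in each of the cases (a)--(c).

For each $d$, some residue class of $\log_2N$ modulo $d$ carries a divergent part of $\sum_Np_N$.
Taking long finite pieces of these classes in turn, we find $N_1<N_2<\cdots$ and $H_k\to\infty$ such that
\[
N_{k+1}/N_k\to\infty,\qquad\sum_ke^{-2H_k}p_{N_k}=\infty,
\]
and $H_k$ is at most the level $L$ of $N_k$. Let $m_k$ be the starting time in
Lemma \ref{lem:attempt} for $N_k$. Since $I(t)/t^{1-\delta}$ is non-increasing,
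$m_k/m_i\ge c(N_k/N_i)^\delta$ for $i<k$. We may therefore assume that $m_k$ is increasing.

Let $G_k$ be the event that at time $m_k$ all earlier attempts have ended and
$\lambda_1S_{m_k}\ge-H_k$, where $\lambda_1$ belongs to $N_k$. On $G_k$ Reality starts the attempt of
Lemma \ref{lem:attempt}. Outside the attempts she uses any fixed element of $\cP$. By
\eqref{eq:tight} and Lemma \ref{lem:attempt},
\[
1-\PP(G_k)\le C/H_k+C\sum_{i<k}e^{-cm_k/m_i}\to0 .
\]
Let $\cG_k$ be the $\sigma$-field of the first time $n\ge m_k$ at which all attempts with index below $k$
have ended. Let $F_k$ be the event that the $k$-th attempt is started and ends in a crossing. By
Lemma \ref{lem:levy}, infinitely many $F_k$ happen almost surely. Together with
Proposition \ref{prop:coarse} and Lemma \ref{lem:derand}, cases (a) and (c) prove the two theorems.
\end{proof}

\subsection{The two-sided test and the power hedge}

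\begin{proof}[Proof of Theorem \ref{th:two}]
Reflection of $\cP$ does not change $\Lambda$. If the series in \eqref{eq:two} diverges, then
\eqref{eq:jump} fails for $\cP$ or for its reflection, and Theorem \ref{th:one}(ii) applies. Suppose
that the series converges. If $T_1(b)<\infty$, we apply Theorem \ref{th:one}(i) to $\cP$ and to its
reflection. If $T_1(b)=\infty$, Reality strongly complies by Proposition \ref{prop:coarse} or by case (b).

It remains to compare $T_1(b)$ with the integral in \eqref{eq:two}. Put
$y=\ln(1/\tilde\eta(t))$, which tends to infinity. By \eqref{eq:quad}, uniformly for $0\le u\le16y$,
\[
u-t\Lambda(u/b(t))=u-\frac{u^2}{2\varphi(t)^2}+o(1).
\]
The left-hand side is concave in $u$ and has supremum $I(t)$. If $\varphi^2\le4y$, it is negative at
$u=16y$, so $I=\varphi^2/2+o(1)$ and the two integrands are comparable. If $\varphi^2>4y$, the choice
$u=4y$ gives $I\ge2y-o(1)$, and both integrands are $O(\tilde\eta(t)/t)$. This is integrable by
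Lemma \ref{lem:eta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:power}]
(i) A computation gives
\[
\Bigl(\frac{ug'}g\Bigr)'=\frac{e^{-u}\,(u^2-4\sinh^2(u/2))}{g^2}<0,\qquad u>0 .
\]
So $ug'/g$ decreases from $2$ to $1$, and $u_r$ is unique and continuous in $r$. The function
$k(u)=g(u)/u^r$ vanishes at $0$ and $\infty$ and has a non-degenerate maximum $k_r$ at $u_r$. Thus
\begin{equation}\label{eq:gap}
1-k(u)/k_r\ge c\,d(u)^2,\qquad\text{where }d(u)=\min(1,|\ln(u/u_r)|).
\end{equation}
At $u=u_r$ we have $(r-1)g=1-e^{-u}-ue^{-u}$, so that $\theta_r=u^2g''/(r(r-1)g)$. The negative
derivative above then says that $\theta_r<1$. As $r\uparrow2$ we have $u_r\to0$ and $\theta_r\to1$. As
$r\downarrow1$ we have $u_r\to\infty$ and $\theta_r\to0$.

Put $\Psi(\lambda)=k_r\lambda^r$. Let $\nu_P$ be the image of $|x|^rP(dx)$ under $x\mapsto|x|$, completed to a
probability measure by an atom at $0$. Then
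\[
\frac{\Lambda_P(\lambda)}{\Psi(\lambda)}=\int\frac{k(\lambda z)}{k_r}\,\nu_P(dz),\qquad
\frac{\Lambda_P''(\lambda)}{\Psi''(\lambda)}=\int\frac{(\lambda z)^{2-r}e^{-\lambda z}}{r(r-1)k_r}\,\nu_P(dz).
\]
The second integrand is $\theta_r+O(d(\lambda z))$. By \eqref{eq:gap} and the Cauchy--Schwarz inequality,
\[
|\Lambda_P''/\Psi''-\theta_r|\le C(1-\Lambda_P/\Psi)^{1/2}.
\]
Finally take the two-point distribution with mean zero, $r$-th absolute moment $1$ and negative
atom $-u_r/\lambda$. Its positive atom is $O(\lambda^{r-1})$. So it belongs to $\cP$ for small $\lambda$, and it shows
that $\Lambda/\Psi=1-O(\lambda^{r(r-1)})$. Hence Definition \ref{def:curv} holds with $\gamma=1/2$.

(ii) Let $x_n$ be independent with distributions $P_n\in\cP$. Condition \eqref{eq:jump} is trivial
here. In the notation of Section \ref{subsec:conv}, $T_0(b)<\infty$ gives $\sum_Ne^{-L}<\infty$. The
probability of an event is at most its cost. So it suffices to consider tame pairs with
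$L\le2\ln\ln N$ and the lines $j\ge1$ of Lemma \ref{lem:cover}.

Let $\nu=N^{-1}\sum_{i\le N}\nu_{P_i}$. By \eqref{eq:gap},
\[
\sum_{i\le N}\bigl(\Lambda(\lambda_j)-\Lambda_{P_i}(\lambda_j)\bigr)\ge cL\int d(\lambda_jz)^2\,\nu(dz)-C .
\]
Under the product measure, $\exp(\lambda_jS_n-\sum_{i\le n}\Lambda_{P_i}(\lambda_j)-Cn/N)$ is a supermartingale. By
the maximal inequality and Jensen's inequality, the probability that one of these lines is
crossed during $[N,2N]$ is at most
\[
Ce^{-L}\int\sum_je^{-cL\,d(\lambda_jz)^2}\,\nu(dz).
\]
As in the proof of Lemma \ref{lem:attempt}, $\Psi'(\lambda_j)=v(t_j)(1+O(L^{-1/2}))$. So any interval of
length $L^{-1/2}$ contains $O(1)$ of the $O(\sqrt L)$ numbers $\ln\lambda_j$. The sum over $j$ is therefore
bounded uniformly in $z$, and the Borel--Cantelli lemma proves (ii).

(iii) For large $t$ the right-hand side is a boundary $b(t)$, chosen so that
\[
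\sup_\lambda\bigl(\lambda b(t)-t\Psi(\lambda)\bigr)=\ln\ln t+\beta\ln\ln\ln t .
\]
The estimate of $\Lambda/\Psi$ in (i) shows that $I(t)$ differs from this by $o(1)$. Hence
$T_\theta(b)<\infty$ exactly when $\beta>1+\theta/2$. Now apply (ii) and Theorem \ref{th:theta}.
\end{proof}

\section{Discussion}
\label{sec:disc}

Theorem \ref{th:two} settles the two-sided problem for every system of hedges. The one-sided
problem is settled when a curvature ratio exists. For other systems there remains the gap
between $T_0$ and $T_1$ in Theorem \ref{th:one}. When $I$ has bounded oscillation on dyadic intervals,
this gap is a factor $\sqrt{1+I}$ in the integrand. We do not know an explicit test for an
irregular envelope $\Lambda$.

Miyabe and Takemura \cite{MT12} emphasized that the three-series theorem for independent
variables does not carry over to the game. Theorem \ref{th:power} shows a separation of this kind
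for the rate of SLLN, with one hedge at a constant price.

We kept the hedges fixed in time, so our results do not contain those of \cite{MT12,MT13,SMT} for
prices or bounds announced adaptively by Forecaster. We also excluded non-concave boundaries and
nearly linear ones such as $t/\ln t$. Finally, we did not determine when Skeptic can force
infinitely many crossings. That question involves the lower envelope $\inf_P\Lambda_P$, which need not
be convex.

\end{document}
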